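\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{Sharp positivity on images of mixed period maps}
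\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bakker, Brunebarbe and Tsimerman showed that the closure $Y$ of the image of an admissible mixed period map is quasiprojective, the theta bundle $\Theta$ being ample relative to the period image of the associated graded. We sharpen this in three ways. Every positive combination of $\Theta$ and the Griffiths bundle is ample on $Y$. The map from $Y$ to the image $Y_1$ of the adjacent-weight extension data is affine. At neat level, $\Theta^2$ is relatively very ample on $Y_1$. The range of ample combinations and the exponent $2$ are optimal. On $Y$ itself we show that there is no uniform very ample exponent, even for curves in a fixed period space.

The main tools are theta functions near the abelian part of an intermediate Jacobian, and an ampleness criterion for metrics of logarithmic growth on singular varieties.
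\end{abstract}
\maketitle

\section{Introduction}

Let $\phi:X\to\cM=\Gamma\backslash M$ be the period map of an admissible variation $V$ of graded-polarized integral mixed Hodge structures, with $\Gamma$ arithmetic. The extension data of $V$ can be forgotten in two steps. Remembering only the subquotients $W_wV/W_{w-2}V$ maps $\cM$ onto a subspace $\cM_1$ of the product of their period spaces. Remembering only $\gr^WV$ maps it further to a product $\cD$ of pure period spaces. The closures of the images of $X$ form a diagram
\[\begin{tikzcd}
X\ar[r]\ar[rd,swap,"\phi"]&Y\ar[r,"g"]\ar[d,hook]&Y_1\ar[r,"h"]\ar[d,hook]&Z\ar[d,hook]\\
&\cM\ar[r]&\cM_1\ar[r]&\cD.
\end{tikzcd}\]
The space $Z$ carries the Griffiths bundle $L=\bigotimes_{p,w}\det F^p\gr^W_wV$, and $Y_1$ carries a theta bundle $\Theta_w$ for each pair of adjacent weights $w-1,w$. For a tuple $b=(b_w)$ we write $\Theta^b=\bigotimes_w\Theta_w^{b_w}$, and we set $\Theta=\bigotimes_w\Theta_w$.

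Bakker--Brunebarbe--Tsimerman \cite[Theorem 1.1 and \S4.2]{bbt2} prove that the top row is algebraic, that $g$ is quasiaffine, and that $\Theta$ is ample relative to the proper map $h$. As $L$ is ample on $Z$ \cite{bbt1}, it follows that $L^a\otimes\Theta$ is ample on $Y$ once $a$ exceeds some bound depending on $Y$. Our main result strengthens each of these conclusions.

\begin{thm}\label{thm main}
Let $X$ be a separated algebraic space of finite type over $\C$, possibly nonreduced, and $\phi:X\to\cM$ an admissible period map.
\begin{enumerate}
\item $L^a\otimes\Theta^b$ is ample on $Y$ whenever $a>0$ and all $b_w>0$.
\item The map $g:Y\to Y_1$ is affine.
\item Suppose $\Gamma$ is neat. Relative to $h:Y_1\to Z$, the bundle $\Theta^b$ is globally generated if all $b_w\geq1$, and very ample if all $b_w\geq 2$.
\end{enumerate}
\end{thm}

When $\Gamma$ is not neat, $L$ and the $\Theta_w$ are in general only $\Q$-line bundles. Neither the range in (1) nor the very ample range in (3) can be enlarged (Example \ref{eg sharp}).

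Part (1) comes from a more precise statement. The bundles $L$ and $\Theta_w$ have canonical metrics. We call a section a \emph{cusp form} if its norm decays at infinity like a positive power of the distance to the boundary (Definition \ref{defn tempered}).

\begin{thm}\label{thm cusp}
Suppose $\Gamma$ is neat, $a>0$ and all $b_w>0$. Then finitely many cusp forms for some power of $L^a\otimes\Theta^b$ give a locally closed immersion of $Y_1$ into projective space.
\end{thm}

One would like to have (3) on $Y$ itself, at least with an exponent depending on $\cM$. This is false.

\begin{thm}\label{thm no bound}
There is a period space $\cM$ of neat level with the following property. For every $(a,b)$ there is a period image $Y\subset\cM$ which is a reduced projective curve, for which $Z$ is a point, and on which $L^a\otimes\Theta^b$ is not very ample.
\end{thm}

We record two consequences of Theorem \ref{thm main}. The first refines \cite[Corollary 1.2]{bbt2}.

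\begin{cor}\label{cor stack}
If a separated Deligne--Mumford stack of finite type over $\C$ has a quasi-finite admissible mixed period map, then $L^a\otimes\Theta^b$ is ample on its coarse space for all positive $a$ and $b_w$.
\end{cor}

\begin{cor}\label{cor cd}
$Y$ is covered by $\dim Y_1+1$ affine open sets. In particular $H^i(Y,\mathcal F)=0$ for every coherent sheaf $\mathcal F$ and every $i>\dim Y_1$.
\end{cor}

If $Y$ is a mixed Shimura variety, then $g$ is a torus torsor, $h$ is a torsor under an abelian scheme, and Theorem \ref{thm main} is classical. In general there are no such group actions, and the fibers of $g$ and $h$ jump where new Hodge substructures appear. The individual fibers are described in \cite{bbt2}. Green--Griffiths--Robles \cite{ggr} give a parallel description for limit mixed Hodge structures, and a related fiberwise positivity enters the recent work of Liu--Shen \cite{ls} on completions of pure period images. For (2) and (3) we show that the torus, respectively the abelian variety, attached to a single fiber governs a whole neighborhood of that fiber.

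The difficulty in (1) is different. The curvature of $\Theta$ is semipositive in Griffiths transverse directions \cite{hain2,pp}, and Gao--Zhang \cite{gz} use it to study bigness for normal functions. Because of height jumping \cite{hain2,bp}, however, the canonical extensions of $\Theta$ to compactifications do not commute with pullback, as the ampleness criterion of \cite[\S5]{bbt1} requires. Nor can one imitate the Baily--Borel compactification of \cite{bfmt}, since rings of Siegel--Jacobi forms need not be finitely generated \cite{bbhj}. We work with the metric directly. The use of $L^2$ methods on period images goes back to Sommese \cite{sommese}, and our induction on sections vanishing at the boundary is modeled on \cite[\S5]{bbt1}.

\subsection{Outline}
In \S\ref{sect prelim} we describe the theta bundles and the extension data in coordinates. In \S\ref{sect affine} we prove part (2) of Theorem \ref{thm main}, and in \S\ref{sect va} we prove part (3) and Theorem \ref{thm no bound}. The ampleness criterion is in \S\ref{sect setup}. In \S\ref{sect proof} we deduce Theorem \ref{thm cusp} and part (1), and then pass from neat to arbitrary level.

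\subsection{Notation}
Schemes and algebraic spaces are separated and of finite type over $\C$, and we use the same letter for their analytifications. Admissibility over a nonreduced base is meant as in \cite[Definition 2.1]{bbt2}. We say \emph{horizontal} for Griffiths transverse. We write $\ee(t)=e^{2\pi it}$, and $f\ll f'$ if $f\leq Cf'$ for a constant $C$. The polydisk of radius $r$ in $\C^n$ is $\Delta^n_r$. Until \S\ref{sect general} the group $\Gamma$ is neat.

\section{Period spaces and theta bundles}\label{sect prelim}

Let $\G=\Aut(V_\Q,W_\bullet,q_\bullet)$, where the $q_w$ are the graded polarizations, and let $\fg$ be its Lie algebra. Put $W_{-k}\G=\exp W_{-k}\fg$ for $k\geq1$. Let $D$ be the product of the period domains of the $\gr^W_wV$, and let $M_1$ be the image of $M$ in the product of the period domains of the $W_wV/W_{w-2}V$. As $\Gamma$ is neat, the maps $M\to\cM$, $M_1\to\cM_1$ and $D\to\cD$ are coverings of manifolds, and all local monodromy is unipotent.

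We use from \cite{bbt2} that $Y,Y_1,Z$ are quasiprojective schemes, that their inclusions are admissible period maps, that $L$ and the $\Theta_w$ are algebraic, and that $g$ is quasiaffine.

\subsection{Adjacent weights}\label{sect adjacent}
The Hodge structure $H_w=\Hom(\gr^W_wV,\gr^W_{w-1}V)$ has weight $-1$. Let $Q_w$ be its induced polarization, multiplied if necessary by a positive integer so as to be integral on $H_{w,\Z}$. Our sign convention is $i^{p-q}Q_w(v,\bar v)>0$ for nonzero $v$ of type $(p,q)$. Fix a tuple $b$ of positive integers, and put
\[H=\bigoplus_wH_w,\qquad Q=\bigoplus_wb_wQ_w.\]
An integral splitting of $W_\bullet$ identifies $M_1$ with the vector bundle $H_\C/F^0$ over $D$. Over a small ball in $\cD$, each component of $\cM_1$ is a family of compact tori
\[J=\Lambda\backslash H_\C/F^0,\]
where $\Lambda=\bigoplus\Lambda_w$ and $\Lambda_w\subset H_{w,\Z}$ has finite index.

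By definition \cite[Definition 2.16]{bbt2}, $\Theta_w$ is the restriction of the biextension bundle to the graph of the polarization. In terms of the Heisenberg group description of biextensions \cite[\S3]{hain1}, the bundle $\Theta^b$ on $J$ is the quotient of $H_\C\times\C$ by the relations
\begin{equation}\label{eq theta}
(u,c)\sim(\lambda+u,\ee(Q(\lambda,u))c),\qquad (u,c)\sim(u+f,\ee(Q(u,f))c)
\end{equation}
for $\lambda\in\Lambda$ and $f\in F^0$. Every $u\in H_\C$ is uniquely a sum $\beta+f$ with $\beta\in H_\R$ and $f\in F^0$. The biextension metric is given by $\|(\beta,c)\|=|c|$ for $\beta$ real. We recall its curvature, which is well known \cite{hain2,pp}.

\begin{lemma}\label{lemma curvature}
The first Chern form of $\Theta^b$ is $(\xi,\xi')\mapsto2Q(d\beta(\xi),d\beta(\xi'))$. If $\xi$ is horizontal of type $(1,0)$, then $d\beta(\xi)\in H^{-1,0}$ and
\[-i\,c_1(\Theta^b)(\xi,\bar\xi)=2\|d\beta(\xi)\|^2.\]
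For $a>0$, the form $c_1(L^a\otimes\Theta^b)$ is positive on all nonzero horizontal vectors of $\cM_1$.
\end{lemma}
\begin{proof}
Choose $u$ locally holomorphic. The holomorphic frame $(u,1)$ equals $(\beta,c)$ with $c=\ee(-Q(u,f))$. Since $\db\beta=-\db f$ takes values in the isotropic subspace $F^0$, we have $\db\log c=2\pi i\,Q(\beta,\db\beta)$. The Chern connection in the unitary frame $(\beta,1)$ is therefore $d-2\pi i\,Q(\beta,d\beta)$, which gives the first claim.

We have just seen that $d\beta(\xi)\in\ol{F^0}$. If $\xi$ is horizontal, then also $d\beta(\xi)=du(\xi)-df(\xi)\in F^{-1}$, which gives the second claim.

Finally, with the Hodge metric $c_1(L)$ is positive on nonzero horizontal vectors of $D$ \cite[Proposition 7.15]{griffiths}. A vector which maps to zero in $D$ and has $d\beta(\xi)=0$ is zero.
\end{proof}

\subsection{Weights differing by two}\label{sect two}
Put $E=\gr^W_{-2}\fg=\bigoplus_w\Hom(\gr^W_wV,\gr^W_{w-2}V)$, a variation of weight $-2$ on $\cD$. For $N\in W_{-2}\fg_\C$ and $\gamma=\exp N$, we write $\bar N=\bar\gamma$ for the class of $N$ in $E_\C$. The map $\gamma\mapsto\bar\gamma$ is a homomorphism, and it sends $\Gamma\cap W_{-2}\G$ into $E_\Z$.

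The fibers of the submersion $M\to M_1$ are the orbits of $W_{-2}\G(\C)$, with stabilizers $\exp F^0W_{-2}\fg$. Two points $F$ and $F'=\gamma F$ of one fiber thus have a well-defined difference
\[[F'-F]:=\bar\gamma\in E_\C/F^0E.\]
It is holomorphic in $(F,F')$, and $[\gamma'F'-F]=\bar\gamma'+[F'-F]$ for $\gamma'\in W_{-2}\G(\C)$. The tangent vector defined by $N\in W_{-2}\fg_\C$ is horizontal exactly when $N\in F^{-1}\fg$. Hence:

\begin{lemma}\label{lemma constant}
If $F'$ moves along a horizontal arc in the fiber of $M\to M_1$ through $F$, then $[F'-F]$ is constant modulo $F^{-1}E$.\qed
\end{lemma}

\section{Affineness of the non-adjacent extension data}\label{sect affine}

Let $S$ be a resolution of the reduction of $Y$. Choose a smooth partial compactification $S\subset\ol S$ with simple normal crossing boundary $\partial S$, such that the map to $Y_1$ extends to a proper map $p:\ol S\to Y_1$. Fix $y\in Y_1$ and a small ball $U\subset\cM_1$ around $y$. We write $S_U$, $\ol S_U$ and $\ol S_y$ for the preimages. The local system $E_\Z$ is constant on $U$. Let
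\[T=E_\Z\cap F_y^{-1}E\]
be its lattice of Hodge classes of type $(-1,-1)$ at $y$.

\subsection{Proper maps to tori}

\begin{prop}\label{prop torus}
After shrinking $U$, there is a holomorphic map $\chi$ from $S_U$ to the algebraic torus $T_\C/T$ whose coordinates are meromorphic on $\ol S_U$, and such that $(\chi,p):S_U\to (T_\C/T)\times U$ is proper.
\end{prop}

The monodromy statement in Step 3 below is the analogue of one obtained in \cite[\S\S3.3, 4.1]{bbt2} from mixed Hodge modules. Here it follows from the nilpotent orbit theorem.

\begin{proof}
\emph{Step 1: A multivalued section.} On the universal cover of a component of $S_U$, the period map lifts to a map $F$ to $M$ lying over a single sheet of $M_1\to\cM_1$ above $U$. Its monodromy fixes that sheet pointwise, so by neatness it lies in $\Gamma\cap W_{-2}\G$. Choose a holomorphic section $s$ of $M\to M_1$ over the sheet, and put $\psi=[F-s\circ p]$. Doing this on each component gives a multivalued holomorphic section $\psi$ of $E_\C/F^0E$ on $S_U$. Its monodromy is by translations, and defines a class $\mu\in H^1(S_U,E_\Z)$.

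\emph{Step 2: Local form.} Take a polydisk in $\ol S_U$ centered at a point of $\ol S_y$, with boundary $t_1\cdots t_r=0$. We allow $r=0$. Let $N_j\in W_{-2}\fg_\Q$ be the monodromy logarithms, and put $z_j=\frac1{2\pi i}\log t_j$. By admissibility the Hodge filtration extends to the Deligne extension with locally free $\gr_F\gr^W$ \cite[Proposition 1.11.3]{kashiwara}. In other words
\[F=\exp\Big(\sum_jz_jN_j\Big)\Psi(t),\]
where $\Psi$ is a holomorphic map from the whole polydisk to the relevant flag variety. The $N_j$ act trivially on each $W_w/W_{w-2}$. By continuity $\Psi(t)$ therefore lies over $p(t)$ for all $t$, and in particular $\Psi(t)\in M$. Thus
\begin{equation}\label{eq local}
\psi=\eta+\sum_jz_j\bar N_j,
\end{equation}
where $\eta=[\Psi-s\circ p]$ is holomorphic on the whole polydisk.

Horizontality of $F$ says that the vectors
\begin{equation}\label{eq horizontal}
2\pi i\,t_j\frac{\partial\Psi}{\partial t_j}+N_j\Psi\quad(j\leq r),\qquad \frac{\partial\Psi}{\partial t_j}\quad(j>r)
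\end{equation}
are horizontal at $\Psi(t)$. By continuity this holds on the boundary too. At $t=0$ we find $N_j\in F^{-1}_{\Psi(0)}\fg$, and so $\bar N_j\in T$.

We claim that $\eta$ is locally constant modulo $F_y^{-1}E$ on $\ol S_y$. It suffices to check this along a holomorphic arc in $\ol S_y$. Let $I$ be the set of $j\leq r$ for which $t_j$ does not vanish identically on the arc. By \eqref{eq horizontal}, $\exp(\sum_{j\in I}z_jN_j)\Psi$ is horizontal at the general point of the arc, and it stays in one fiber of $M\to M_1$. Lemma \ref{lemma constant} shows that $\eta+\sum_{j\in I}z_j\bar N_j$ is constant modulo $F^{-1}_yE$. The claim follows since $\bar N_j\in T$.

\emph{Step 3: The monodromy lies in $T$.} Shrink $U$ so that finitely many polydisks as in Step 2 cover $\ol S_U$, and so that $T_\C\cap F^0E=0$ on $U$. The second condition is open and holds at $y$. As all the $\bar N_j$ lie in $T$, the class $\mu$ modulo $T$ comes from a class $\mu'\in H^1(\ol S_U,E_\Z/T)$. By \eqref{eq local}, $\psi$ modulo $T_\C$ extends to a multivalued section on $\ol S_U$ with monodromy $\mu'$.

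On $\ol S_y$ this section is locally constant modulo $F_y^{-1}E$. Since $E_\Z/T$ injects into $E_\C/F_y^{-1}E$, the class $\mu'$ restricts to zero on $\ol S_y$. By proper base change it vanishes after $U$ is shrunk again. Choosing a branch on each component of $S_U$, we may now regard $\psi$ as well defined modulo $T$.

Choose a holomorphic linear retraction $E_\C/F^0E\to T_\C$ over $U$, and let $\chi:S_U\to T_\C/T$ be the image of $\psi$. By \eqref{eq local}, the character given by $\ell\in\Hom(T,\Z)$ pulls back locally to
\begin{equation}\label{eq monomial}
\chi_\ell=(\text{unit})\cdot\prod_jt_j^{\ell(\bar N_j)}.
\end{equation}
In particular it is meromorphic.

\emph{Step 4: Properness.} As $p$ is proper, we must show that $\chi$ tends to infinity in the torus at each boundary point of $\ol S_U$. By \eqref{eq monomial} it suffices to show that $\sum a_j\bar N_j\neq0$ for every nonzero $(a_j)\in\R_{\geq0}^r$. The $\bar N_j$ are rational, so we may take the $a_j$ to be integers.

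Suppose the sum vanishes. Then $N=\sum a_jN_j$ is a real element of $F^{-1}_{\Psi(0)}W_{-3}\fg$. A pure Hodge structure of weight at most $-3$ has no nonzero real vector in $F^{-1}$, so $N=0$. Consider the arc given by $t_j=\epsilon\tau^{a_j}$ for $j\leq r$ and $t_j=0$ for $j>r$. Along it $F$ is a constant translate of $\Psi$, and hence converges in $M$ as $\tau\to0$. But the arc leaves every compact subset of $S$. This contradicts the properness of $S\to Y\subset\cM$.
\end{proof}

\subsection{Algebraization}
We pass from meromorphic to algebraic functions by GAGA, as in \cite[Proposition 3.1]{bbt2}, while keeping track of properness.

\begin{proof}[Proof of Theorem \ref{thm main}(2) for neat $\Gamma$]
Let $Y_1'$ be an affine neighborhood of $y$, with preimages $Y'\subset Y$, $S'\subset S$ and $\ol S'\subset\ol S$. Let $\ell$ run through a basis of $\Hom(T,\Z)$ and its negative. For some $m$, all the $\chi_\ell$ are sections of $\O(m\,\partial S)$ near $\ol S_y$. Choose generators $f_1,\dots,f_k$ of the coherent sheaf $p_*\O(m\,\partial S)$ on $Y_1'$. By relative GAGA, each $\chi_\ell$ is a linear combination of the $f_i$ with coefficients holomorphic near $y$. Hence $\max_i|f_i|$ tends to infinity at every point of $\partial S$ above some Euclidean neighborhood of $y$.

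Take the closure of the graph of $f=(f_i)$ in $\ol S'\times\mathbb A^k$, intersect it with $\partial S\times\mathbb A^k$, and project to $Y_1'$. The result is constructible and misses a Euclidean neighborhood of $y$, so it misses a Zariski neighborhood. After shrinking $Y_1'$, the map $(f,p):S'\to\mathbb A^k\times Y_1'$ is therefore proper.

This map factors through the normalization $Y'^\nu$ of the reduction of $Y'$, and $Y'^\nu\to\mathbb A^k\times Y_1'$ is again proper. Its fibers are finite because $g$ is quasiaffine. So it is finite, and $Y'^\nu$ is affine. By Chevalley's theorem \cite[II.6.7.1]{ega}, a noetherian scheme receiving a finite surjection from an affine scheme is affine. Thus $Y'$ is affine.
\end{proof}

\section{Very ampleness of theta bundles}\label{sect va}

\subsection{Theta functions near the abelian part}
Fix $z\in Z$, a small ball $U\subset\cD$ around $z$, and a component $J=\Lambda\backslash H_\C/F^0$ of $\cM_1$ over $U$. Let $K\subset H_\Q$ be the largest Hodge substructure of type $\{(-1,0),(0,-1)\}$ at $z$. Put $\Lambda_K=\Lambda\cap K$, and let $A=\Lambda_K\backslash K_\C/F_z^0K$ be the corresponding abelian subvariety of $J_z$. Let $K^\perp$ be the $Q$-orthogonal complement of $K$, and let $P$ be the complex conjugate of $F_z^0K^\perp$. The covering
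\[\tilde J=\Lambda_K\backslash H_\C/F^0\longrightarrow J\]
has central fiber $\tilde J_z=A\times P$. Although $A$ need not deform to a subtorus of the nearby fibers of $J$, it does deform to a quotient of the nearby fibers of $\tilde J$.

\begin{lemma}\label{lemma extend}
The restriction of $\Theta^b$ to $\tilde J_z=A\times P$ is pulled back from $A$. After shrinking $U$, every product $\theta\cdot\ell$, with $\theta\in H^0(A,\Theta^b)$ and $\ell$ an affine-linear function on $P$, extends to a section of $\Theta^b$ on $\tilde J$.
\end{lemma}
\begin{proof}
The conditions $F^0+K_\C+P=H_\C$ and $F^0\cap P=0$ hold at $z$, so we may assume that they hold on $U$. Let $F_K\subset K_\C$ be the projection of $F^0\cap(K_\C\oplus P)$. Because $Q(P,K_\C\oplus P)=0$, this is a holomorphic family of Lagrangian subspaces. It equals $F_z^0K$ at $z$. Shrinking $U$, we obtain a family of compact tori $\cA=\Lambda_K\backslash K_\C/F_K$ with central fiber $A$. The relations \eqref{eq theta} define a line bundle $\Theta_K$ on $\cA$.

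Each point of $H_\C/F^0$ has a representative $k+v$ with $k\in K_\C$ and $v\in P$. The rule $k+v\mapsto k$ defines a $P$-torsor $\varpi:\tilde J\to\cA$. For $\lambda\in\Lambda_K$ and $k'+v'\in F^0\cap(K_\C\oplus P)$ we have
\[Q(\lambda,k+v)=Q(\lambda,k),\qquad Q(k+v,k'+v')=Q(k,k').\]
So $(k+v,c)\mapsto(k,c)$ respects \eqref{eq theta}, and identifies $\Theta^b$ with $\varpi^*\Theta_K$.

The functions which are affine-linear on the fibers of $\varpi$ form a vector bundle $\mathcal E$ on $\cA$. Its restriction to $A$ is trivial, with fiber $\C\oplus P^\vee$. Since $\Theta_K|_A$ is ample by Lemma \ref{lemma curvature}, the bundle $\Theta_K\otimes\mathcal E$ has no higher cohomology on $A$. By Grauert's base change theorem, all its sections on $A$ extend over a neighborhood of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(3)]
We first recall from \cite[Proposition 2.17]{bbt2} that each irreducible component of $h^{-1}(z)\cap J_z$ lies set-theoretically in a translate of $A$. Indeed, the Albanese variety of a resolution of the component maps onto a subtorus of $J_z$. Its Lie algebra is spanned by horizontal vectors, so it is a subspace $R$ of $F^{-1}/F^0=H^{-1,0}$. The lattice of the subtorus then spans $R\oplus\ol R$, and hence lies in $K$.

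Thus $h^{-1}(z)$ is supported on finitely many disjoint translates $A_i$, possibly in different components $J$. Each $A_i$ is the isomorphic image of a compact set $A\times\{v_i\}\subset\tilde J$. We can therefore choose disjoint neighborhoods $\Omega_i\subset\cM_1$ of the $A_i$ which lift isomorphically to $\tilde J$. As $h$ is proper, we may assume $h^{-1}(U)\subset\bigsqcup\Omega_i$. Restrict the sections of Lemma \ref{lemma extend} to one $\Omega_i$ and extend them by zero to the others. This gives analytic sections of $\Theta^b$ on $h^{-1}(U)$.

The abelian variety $A$ is a product indexed by $w$. By Lemma \ref{lemma curvature}, $\Theta^b|_A$ is an exterior product of bundles with Chern classes $2b_wQ_w$. Each of these is the $2b_w$-th power of an ample bundle. By Lefschetz's theorems \cite[Chapter 4]{bl}, the $n$-th power of an ample bundle on an abelian variety is globally generated for $n\geq2$ and very ample for $n\geq3$. So the products $\theta\cdot\ell$ have no common zero, and they embed $A\times P$ if all $b_w\geq2$.

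Our sections therefore generate $\Theta^b$ along the scheme-theoretic fiber $h^{-1}(z)$, and embed that fiber if all $b_w\geq 2$. By relative GAGA the same holds for the algebraic stalk $(h_*\Theta^b)_z$. Since $z$ was arbitrary, $h^*h_*\Theta^b\to\Theta^b$ is surjective. If all $b_w\geq2$, the proper map $Y_1\to\mathbb P(h_*\Theta^b)$ is a closed immersion on every fiber over $Z$, and hence is a closed immersion.
\end{proof}

\subsection{Optimality}

\begin{eg}\label{eg sharp}
If $V$ is pure and $Y$ is a compact Shimura curve, then $\Theta$ is trivial and $L^a$ is ample only for $a>0$. Next let $V$ have just two weights $w-1$ and $w$. Take one graded piece of rank one, and let the other be a Tate twist of $H^1$ of a fixed elliptic curve. Let $\Gamma$ be the preimage in $\G(\Z)$ of the level 3 congruence subgroup of the associated graded. Then a fiber $Y=Y_1$ of $\cM\to\cD$ is a horizontal elliptic curve, on which $L$ is trivial and $\Theta_w$ has degree $2$. So ampleness requires $b_w>0$, and very ampleness requires $b_w\geq2$.
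\end{eg}

\begin{proof}[Proof of Theorem \ref{thm no bound}]
Let $R=\Z[i]$ and $V_\Z=Re_0\oplus Re_1\oplus Re_2$, with $W_{-l}$ spanned over $R$ by the $e_j$ with $j\geq l$. Let $V^\pm\subset V_\C$ be the $\pm i$-eigenspaces of $i\in R$, and identify $V^+$ with $V_\R=\C^3$. Put $F^1=0$ and
\[F^{-l}=V^-\oplus\langle e_0,\dots,e_l\rangle\subset V^-\oplus V^+\qquad(l=0,1,2).\]
Then $\gr^W_{-l}V$ has rank two and type $\{(-l,0),(0,-l)\}$, so it is polarizable. Let $\cM$ be the corresponding period space for the level 3 congruence subgroup.

Let $\mathbf N\subset W_{-1}\G(\R)$ be the complex Heisenberg group of $\C$-linear maps
\[(x,y,z):\quad e_0\mapsto e_0+ye_1+ze_2,\quad e_1\mapsto e_1+xe_2,\quad e_2\mapsto e_2.\]
Its group law is $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. The orbit map $n\mapsto nF$ is holomorphic, and $W_{-1}\G(\R)$ acts freely on $M$. So the compact Iwasawa manifold $\mathbf N(3R)\backslash\mathbf N$ embeds in a fiber of $\cM\to\cD$.

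The curves $t\mapsto n\cdot(t,0,0)$ and $t\mapsto n\cdot(0,t,0)$ are horizontal. Let $Y_k$ be the union of their images as $n$ runs through the lattice $\{x,y\in k^{-1}R,\ z\in k^{-2}R\}$. This is a finite union of horizontal elliptic curves, and hence a period image. The central group $C_k=k^{-2}R/3R$ acts freely on $Y_k$, and $L^a\otimes\Theta^b$ is pulled back along $(x,y):Y_k\to(\C/3R)^2$. It therefore suffices to prove:

\begin{claim}
Let $B$ be a line bundle on $(\C/3R)^2$. For $k$ large, every section of the pullback of $B$ to $Y_k$ is $C_k$-invariant.
\end{claim}

Suppose not. Then for infinitely many $k$ there is a nonzero section $s_k$ and a nontrivial character $\chi_k$ of $C_k$ with $s_k(x,y,z+z')=\chi_k(z')s_k(x,y,z)$. Fix a metric on $B$ and scale so that $\max\|s_k\|=1$. Passing to a subsequence, the points where the maximum is attained have convergent images in $(\C/3R)^2$. Trivialize $B$ on a bidisk in $\C^2$ around a lift of the limit. On this bidisk put
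\[f_k(x,y)=s_k(x,y,0)\quad(y\in k^{-1}R),\qquad g_k(x,y)=s_k(x,y,xy)\quad(x\in k^{-1}R).\]
These functions are uniformly bounded, $f_k$ is holomorphic in $x$, and $g_k$ is holomorphic in $y$. At the points of the grid $(k^{-1}R)^2$ we have
\begin{equation}\label{eq grid}
g_k(x,y)=\chi_k(xy)f_k(x,y).
\end{equation}

By the Cauchy estimates, $|f_k|=|g_k|$ is uniformly Lipschitz on the grid in both variables, after a slight shrinking. So on a concentric bidisk of radius $\epsilon$ independent of $k$, both functions are uniformly bounded away from zero for $k$ large. Decreasing $\epsilon$, we may also assume that all ratios $f_k(x,y)/f_k(x',y)$ and $g_k(x,y)/g_k(x,y')$ are within $\frac1{100}$ of $1$. Comparing \eqref{eq grid} at the four corners of a rectangle gives
\[|\chi_k(\xi\xi')-1|<\tfrac1{10}\qquad\text{for }\xi,\xi'\in k^{-1}R\text{ with }|\xi|,|\xi'|\leq\epsilon/2.\]

Let $\alpha\in(-\pi,\pi]$ be the argument of $\chi_k(k^{-2})$ or of $\chi_k(ik^{-2})$. Induction on $m$, and then on $m'$, gives $|mm'\alpha|<\frac15$ for all integers $1\leq m,m'\leq\epsilon k/2$. Thus $|\alpha|\ll k^{-2}$, and we can write $\chi_k(z)=\ee(\operatorname{Re}(c_kz))$ with $c_k$ bounded. Here $c_k$ is a nonzero element of $\frac13R$, so we may assume that $c_k=c$ is constant.

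By \eqref{eq grid}, $f_k$ and $g_k$ are now uniformly Lipschitz on the grid. A subsequence converges to continuous nowhere zero functions $f$ and $g$ on the bidisk, with $f$ holomorphic in $x$, $g$ holomorphic in $y$, and $g=\ee(\operatorname{Re}(cxy))f$. Take logarithms and apply $\partial^2/\partial\bar x\,\partial\bar y$ in the sense of distributions. We get $0=\pi i\bar c$, a contradiction.
\end{proof}

\section{Setup for the proof of ampleness}\label{sect setup}

This section contains no Hodge theory. In it $Y$ denotes any quasiprojective scheme, and $B$ a line bundle with a continuous hermitian metric on $Y(\C)$.

\subsection{Tempered metrics}
Compactify the reduction of $Y$ so that the boundary is the support of an effective Cartier divisor. Let $\rho_Y\leq\frac12$ be the norm of the canonical section of that divisor, for some smooth metric. Any two such \emph{boundary functions} are bounded by constant multiples of positive powers of each other. The pullback of one along a proper map is again one, up to the same equivalence. If $Y'\subset Y$ is open, then $\rho_{Y'}\ll\rho_Y^\epsilon$ for some $\epsilon>0$.

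By a \emph{test variety} we mean a smooth connected variety $S$ with a morphism to $Y$, together with a smooth projective compactification $\ol S$ whose boundary $\partial S$ has simple normal crossings. We let $\rho$ be the boundary function of $\partial S$. Lengths and volumes are measured with a K\"ahler form $\omega$ on $\ol S$.

\begin{defn}\label{defn tempered}
The metric on $B$ is \emph{tempered} if its pullback to every test variety is smooth, has semipositive curvature, and satisfies
\[|\psi|\ll\log(1/\rho),\qquad |d\psi|\ll\rho^{-e}\quad\text{for some }e\geq1.\]
Here $\psi$ is defined by $\|\cdot\|=\exp(-\psi)\|\cdot\|_0$, where $\|\cdot\|_0$ is a smooth metric on some (equivalently, any) algebraic extension of $B$ to $\ol S$. A \emph{cusp form} is a section $s\in H^0(Y,B^m)$, with $m\geq1$, such that $\|s\|\ll\rho_Y^\delta$ for some $\delta>0$.
\end{defn}

For a tempered metric, the norm of an algebraic section on a test variety and the gradient of that norm are bounded by negative powers of $\rho$. In particular, any section times a high power of a cusp form is a cusp form. We write $Y_s$ for the nonvanishing locus of $s$.

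\begin{thm}\label{thm criterion}
Suppose that the metric on $B$ is tempered, and that on each irreducible subvariety of positive dimension its curvature is positive definite at some smooth point. Then $Y$ is covered by affine open sets $Y_s$ with $s$ a cusp form. Consequently $B$ is ample, and finitely many cusp forms of one degree give a locally closed immersion of $Y$ into projective space.
\end{thm}

The hypotheses pass to locally closed subschemes. We assume them for the rest of the section.

\subsection{Estimates on test varieties}
Let $S$ be a test variety of dimension $n\geq1$. Line bundles on $\ol S$ are given smooth metrics. Since $S$ carries a complete K\"ahler metric, we have the following form of the H\"ormander--Demailly theorem.

\begin{thm}[{\cite[Th\'eor\`eme 5.1]{demailly}}]\label{thm L2}
Let $B'$ be a line bundle on $S$ with a singular metric whose curvature dominates a smooth semipositive $(1,1)$-form $\gamma$. Let $v$ be a $\db$-closed $B'$-valued $(n,1)$-form which is supported where $\gamma>0$ and is square integrable with respect to $\gamma$. Then $v=\db u$ for a square integrable $B'$-valued $(n,0)$-form $u$.
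\end{thm}

\begin{lemma}\label{lemma sup}
There is an integer $\kappa>0$, depending only on $S$ and $B$, with the following property. Let $B'$ be a line bundle on $\ol S$, and let $s$ be a holomorphic section of $B^m\otimes B'$ on $S$ with $\int\|s\|^2\rho^{-2c}<\infty$. Then $s$ is algebraic and $\|s\|\ll\rho^{c-\kappa}$. If $s$ vanishes along a smooth divisor of $\ol S$ with equation $s'$, then also $\|s/s'\|\ll\rho^{c-\kappa}$.
\end{lemma}
\begin{proof}
Work in a finite atlas of $\ol S$, in which $s'$ is either invertible or a coordinate. Around $x\in S$ take the polydisk of radius $r=\epsilon\rho(x)^e$, with $\epsilon$ small. On it, $\log\rho$ and $\psi$ vary by a bounded amount. The mean value inequality bounds $\|s\|$ by a constant times $r^{-n}\rho(x)^c$ on the polydisk of radius $r/2$. By the maximum principle, dividing by $s'$ costs at most one more factor of $r^{-1}$. So any $\kappa\geq(n+1)e$ works. As $|\psi|\ll\log(1/\rho)$, the section $s$ is meromorphic on $\ol S$, hence algebraic.
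\end{proof}

\begin{lemma}\label{lemma big}
Suppose that the curvature of $B$ is positive definite at a point $x\in S$, and let $A$ be an ample bundle on $\ol S$. Then for some $m_0>0$ there is a nonzero algebraic section $\sigma$ of $B^{m_0}\otimes A^{-1}$ on $S$ with bounded norm.
\end{lemma}
\begin{proof}
Let $V_m$ be the space of square integrable holomorphic sections of $K_{\ol S}\otimes B^m$ on $S$. Take coordinates $t$ centered at $x$. Let $\eta\leq0$ be $\log|t|^2$ times a cutoff function supported where $c_1(B)>0$. For small $\epsilon>0$, the metric $\|\cdot\|^2\exp(-m\epsilon\eta)$ on $B^m$ has curvature at least $\frac m2c_1(B)$. Cut off a local holomorphic section at $x$ and correct it by Theorem \ref{thm L2}. The correction vanishes at $x$ to order greater than $m\epsilon-n$. So $V_m$ surjects onto the jets of order $\lfloor m\epsilon\rfloor-n$, and $\dim V_m\gg m^n$ for large $m$.

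Twisting by a multiple of $\partial S$, choose the extension $\ol B$ so that $\psi$ is bounded above. Then $V_m\subset H^0(\ol S,K_{\ol S}\otimes\ol B^m)$. Choose a general very ample divisor $A'$, with equation $s'$, such that $A'-K_{\ol S}-A-\kappa\,\partial S$ has a nonzero section $s''$. We have $h^0(A',K_{\ol S}\otimes\ol B^m)\ll m^{n-1}$. So for some $m_0$ there is a nonzero $s\in V_{m_0}$ vanishing on $A'$. Take $\sigma=(s/s')\,s''\,s_{\partial}^\kappa$, where $s_\partial$ is the equation of $\partial S$. This section is bounded by Lemma \ref{lemma sup}.
\end{proof}

\subsection{Construction of cusp forms}

\begin{prop}\label{prop affine case}
If $Y$ is reduced and affine, then for every $y\in Y$ there is a cusp form which does not vanish at $y$.
\end{prop}
\begin{proof}
We induct on $\dim Y$. Isolated points can be treated separately, so we assume there are none. Let $\pi:S\to Y$ be a resolution. Steps 1 and 2 are carried out on each component of $S$, and we suppress the components from the notation. Choose $A$ and $\sigma$ as in Lemma \ref{lemma big}, and give $A$ a metric of positive curvature.

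By prime avoidance there is a nonzerodivisor $f\in\O(Y)$ which vanishes at $y$ and on $\pi(\{\sigma=0\})$, and which satisfies $f\cdot\pi_*\O_S\subset\O_Y$. By induction, the reduced hypersurface $\{f=0\}$ has a cusp form not vanishing at $y$. As $Y$ is affine, that form is the restriction of some $t\in H^0(Y,B^k)$.

\emph{Step 1: Decay near the hypersurface.} We claim that for suitable $\nu,\delta>0$,
\begin{equation}\label{eq tube}
\|t\|\ll\rho^\delta\quad\text{on the subset }\{|f|\leq2\rho^\nu\}\text{ of }S.
\end{equation}
Let $\Sigma=\{f=0\}\cup\partial S\subset\ol S$. This is the zero set of $fs_\partial^l$ for large $l$. The \L ojasiewicz inequality gives $\operatorname{dist}(x,\Sigma)^\alpha\ll|f(x)|$ for some $\alpha>0$. A point $x$ of our subset is thus within $O(\rho(x)^{\nu/\alpha})$ of a point $x'\in\Sigma$.

We may assume that $\rho(x)$ is small. If $\nu>\alpha$, then $\rho$ is comparable to $\rho(x)$ along a shortest path from $x$ to $x'$, because $\rho$ is Lipschitz. So $x'\in S$ and $f(x')=0$, and hence $\|t(x')\|\ll\rho(x)^\delta$ by the choice of $t$. The gradient of $\|t\|$ is bounded by a fixed negative power of $\rho$, so \eqref{eq tube} holds once $\nu$ is large.

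\emph{Step 2: Cutting off.} Let $\chi$ be a smooth function of $|f|^2\rho^{-2\nu}$ which equals $1$ where $|f|\leq\rho^\nu$ and $0$ where $|f|\geq2\rho^\nu$. Consider the smooth $\db$-closed form
\[v=f^{-2}t^m\,\db\chi.\]
On the support of $\db\chi$, the functions $|f|^{-1}$, $|\db\chi|$ and $\|\sigma\|^{-1}$ are bounded by negative powers of $\rho$. For $\sigma$ this follows from the Nullstellensatz, as its zeros and poles lie in $\Sigma$.

Regard $v$ as an $(n,1)$-form with values in $B^{km}\otimes K_{\ol S}^{-1}$, and multiply the squared norm of this bundle by $\|\sigma\|^{-2j}\rho^{-2c}$. The resulting curvature on $S$ is at least
\begin{equation}\label{eq curv}
(km-jm_0)\,c_1(B)+j\,c_1(A)-c\,c_1(\O(\partial S))-c_1(K_{\ol S}).
\end{equation}
We choose the constants in the following order.
\begin{itemize}
\item Choose $c$ so that $|f|^2\rho^{c}\ll\rho^{\kappa+1}$.
\item Choose $j$ so that the last three terms of \eqref{eq curv} together dominate $\omega$.
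\item Choose $m$ so large that $km\geq jm_0$, that $m\delta\geq\kappa+1$, and that $v$ is square integrable for the modified metric. This is possible by \eqref{eq tube}.
\end{itemize}
Theorem \ref{thm L2} gives a section $u$ of $B^{km}$ with $\db u=v$, which is smooth by ellipticity. Since $\|\sigma\|$ is bounded, $\int\|u\|^2\rho^{-2c}<\infty$. Hence
\[s=\chi t^m-f^2u\]
is holomorphic and satisfies $\int\|s\|^2\rho^{-2(\kappa+1)}<\infty$. By Lemma \ref{lemma sup} it is algebraic, and $\|s\|\ll\rho$.

\emph{Step 3: Descent.} We may use the same $m$ on all components of $S$. Near $\{f=0\}$ we have $\chi=1$ and $u$ is holomorphic. So $s-t^m$ is divisible by $f^2$ on $S$, and by the choice of $f$ it lies in $f\cdot H^0(Y,B^{km})$. Thus $s$ descends to a cusp form on $Y$, and $s(y)=t(y)^m\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}]
First suppose that $Y$ is reduced. Let $Y'$ be an affine neighborhood of a point $y$, and let $s$ be a cusp form on $Y'$ with $s(y)\neq0$. Its norm tends to zero along $Y\setminus Y'$. So its extension by zero is regular on the normalization $\pi:Y^\nu\to Y$.

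Let $I$ be the ideal of $Y\setminus Y'$, and put $\mathcal Q=\pi_*\O_{Y^\nu}/\O_Y$. Trivialize $B$ locally. For any $l$, the class in $\mathcal Q$ of a high enough power of $s$ lies both in $I^l\mathcal Q$ and in the $I$-power torsion of $\mathcal Q$. By Artin--Rees these have zero intersection for large $l$. So some $s^m$ is regular on $Y$. It is a cusp form on $Y$, and $Y_{s^m}=Y'_s$ is affine.

For general $Y$ we lift through a sequence of square-zero thickenings. Suppose $s$ is a section of $B^k$ on a subscheme $Y_0$ with square-zero ideal $I$, and that $(Y_0)_s$ is affine. If $o\in H^1(Y_0,I\otimes B^k)$ is the obstruction to lifting $s$, then $ms^{m-1}o$ is the obstruction to lifting $s^m$. This vanishes for large $m$, because $o$ restricts to zero on $(Y_0)_s$. The lift is a cusp form, and its nonvanishing locus is again affine.

Finally, cover $Y$ by finitely many affine $Y_{s_i}$, with the $s_i$ cusp forms of one degree. Choose generators $f_{il}$ of the algebras $\O(Y_{s_i})$. For large $m$, the sections $s_i^m$ and $s_i^mf_{il}$ extend to cusp forms on $Y$, and they define an immersion.
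\end{proof}

\section{Proof of ampleness}\label{sect proof}

We return to period images. Fix $a>0$ and $b_w>0$, and give $B=L^a\otimes\Theta^b$ its canonical metric. By a \emph{potential} we mean a function $-\log\|s\|$, with $s$ a holomorphic frame of a pullback of $B$. Along horizontal maps, potentials are plurisubharmonic by Lemma \ref{lemma curvature}.

\subsection{Growth of the metric}
The asymptotics of the biextension metric are studied in \cite{hp,bp}. We take only an upper bound for the potentials from the literature. The remaining estimates follow from an inequality of Harnack type.

\begin{lemma}\label{lemma harnack}
There is a constant $C$, depending only on $n,\cM,a,b$, such that every potential $v$ of every horizontal holomorphic map $\Delta_1^n\to\cM_1$ satisfies
\[\sup_{\Delta^n_{1/4}}\big(|v|+|dv|\big)\leq C(1+I),\qquad\text{where } I=\int_{\Delta^n_{1/2}}|v|.\]
\end{lemma}
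\begin{proof}
By the interior estimates for Poisson's equation, it is enough to show that the Laplacian of $v$ is $O(1+I)$ on $\Delta^n_{1/3}$. Horizontal maps to $D$ are distance decreasing \cite[\S3]{schmid}, so the contribution of $L$ is uniformly bounded. By Lemma \ref{lemma curvature}, it remains to prove that $\|d\beta(x)\|^2\ll I$ for $x\in\Delta^n_{1/3}$.

This estimate does not involve the lattice, and it is invariant under real automorphisms of the graded pieces. These act transitively on $D$, so we may assume that $x$ maps to a fixed point $F_0\in D$. By the distance decreasing property, there is a ball $\Omega\subset\Delta^n_{2/5}$ around $x$, of uniform radius, which maps with bounded derivative into a fixed small neighborhood of $F_0$. On $\Omega$ the Hodge norms are uniformly equivalent, and $H_\C=F^0\oplus\ol{F_0^0}$.

Integrating the Laplacian of $v$ against a cutoff function gives $\int_\Omega\|d\beta\|^2\ll I$. If $\beta_0\in H_\R$ is the mean of $\beta$ on $\Omega$, the Poincar\'e inequality gives $\int_\Omega\|\beta-\beta_0\|^2\ll I$. Let $\Pi:H_\C\to\ol{F_0^0}$ be the projection along the varying subspace $F^0$. In the notation of \S\ref{sect adjacent}, the function $\Pi(\beta-\beta_0)=\Pi(u-\beta_0)$ is holomorphic. By the Cauchy estimates, its value and derivative at $x$ are $O(\sqrt I)$. The restriction of $\Pi$ to $H_\R$ is invertible, and its inverse is bounded together with its derivative. Hence $\|d\beta(x)\|\ll\sqrt I$.
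\end{proof}

\begin{prop}\label{prop tempered}
The metric on $B$ over $Y_1$ is tempered.
\end{prop}
\begin{proof}
Let $S$ be a test variety. Near a boundary point, take coordinates $t\in\Delta^n_1$ with $\partial S=\{t_1\cdots t_r=0\}$. We use two known facts.
\begin{itemize}
\item For a frame $s$ of the Deligne extension of $L$, the norms $\|s\|^{\pm1}$ are bounded by a power of $\log(1/\rho)$. This follows from the norm estimates of \cite[\S5]{cks}.
\item The algebraic structure of $\Theta_w$ is given near the boundary by the frames $s$ which are admissible biextensions \cite[Theorem 2.14]{bbt2}. For such a frame there are constants $\mu_j$ such that $-\log\|s\|+\sum\mu_j\log|t_j|$ extends to a plurisubharmonic function on the polydisk \cite[\S1.2]{bp}. In particular it is locally bounded above.
\end{itemize}
So after rescaling the coordinates, and multiplying by a monomial and a constant, we obtain a frame of an algebraic extension of $B$ whose potential $v$ is nonpositive.

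For $\tau\in\R_{>0}^r$, let $m(\tau)$ be the maximum of $v$ on the torus given by $|t_j|=e^{-\tau_j}$ for $j\leq r$ and $t_j=0$ for $j>r$. As $v$ is smooth and plurisubharmonic, $m$ is finite and convex. Hence $m(\tau)\geq-C|\tau|$ whenever all $\tau_j\geq4\pi$. For such $\tau$, define $\iota:\Delta_1^n\to S$ by
\[\iota(\zeta)=\big(e^{-\tau_1(1+\zeta_1)},\dots,e^{-\tau_r(1+\zeta_r)},\zeta_{r+1},\dots,\zeta_n\big).\]
The image of the closure of $\Delta^n_{1/4}$ contains every $t$ with $|t_j|=e^{-\tau_j}$ for $j\leq r$ and $|t_j|\leq\frac14$ for $j>r$. In particular, $v\circ\iota$ takes the value $m(\tau)$ at some point of that closure.

Apply the sub-mean value inequality on the polydisk of radius $\frac34$ around this point. Since $v\leq0$, it gives $\int_{\Delta^n_{1/2}}|v\circ\iota|\ll|\tau|$. By Lemma \ref{lemma harnack}, $v\circ\iota$ and its derivative are $O(|\tau|)$ on the closure of $\Delta^n_{1/4}$. Now $|\tau|$ is comparable to $\log(1/\rho)$ at the points $t$ above. So near the origin
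\[|v|\ll\log(1/\rho),\qquad|dv|\ll\rho^{-1}\log(1/\rho).\]
The proposition follows by compactness of $\ol S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cusp}, and of Theorem \ref{thm main}(1) for neat $\Gamma$]
The smooth locus of any subvariety of $Y_1$ is a horizontal submanifold of $\cM_1$. The curvature of $B$ is positive definite there by Lemma \ref{lemma curvature}. In view of Proposition \ref{prop tempered}, Theorem \ref{thm criterion} applies to $Y_1$. This proves Theorem \ref{thm cusp} and shows that $B$ is ample on $Y_1$. As $g$ is affine, $B$ is also ample on $Y$.
\end{proof}

\subsection{General case}\label{sect general}

\begin{proof}[Proof of Theorem \ref{thm main}]
It remains to prove (1) and (2) for arbitrary arithmetic $\Gamma$. Choose a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index, with quotient $G$. The period map lifts to $\Gamma'\backslash M$ on an \'etale $G$-cover of $X$. Let $Y'$ and $Y_1'$ be the corresponding images. The maps $Y'\to Y$ and $Y_1'\to Y_1$ are finite and surjective. By the neat case $Y'\to Y_1$ is affine, so $Y\to Y_1$ is affine by Chevalley's theorem.

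Since taking $G$-invariants is exact, we have $Y=Y'/G$. A power of the $G$-linearized ample bundle $L^a\otimes\Theta^b$ on $Y'$ descends to an ample bundle on $Y'/G$, which gives (1).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor stack} and \ref{cor cd}]
For the first corollary, let $Y$ be the period image of an \'etale presentation of the stack. The map to $Y$ descends to the coarse space. There it is quasi-finite and separated, hence quasiaffine, so ampleness pulls back.

For the second, any finite subset of the quasiprojective scheme $Y_1$ lies in an affine open set. Applying this repeatedly to the generic points of what is not yet covered, we cover $Y_1$ by $\dim Y_1+1$ affine open sets. Their preimages in $Y$ are affine by Theorem \ref{thm main}(2), and the vanishing follows from the \v Cech complex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbt1} B. Bakker, Y. Brunebarbe, and J. Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. 232 (2023).

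\bibitem{bbt2} B. Bakker, Y. Brunebarbe, and J. Tsimerman, \emph{Quasiprojectivity of images of mixed period maps}, J. Reine Angew. Math. 804 (2023). Numbering follows arXiv:2006.13709v1.

\bibitem{bfmt} B. Bakker, S. Filipazzi, M. Mauri, and J. Tsimerman, \emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture}, arXiv:2508.19215.

\bibitem{bl} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{bbhj} A. M. Botero, J. I. Burgos Gil, D. Holmes, and R. de Jong, \emph{Rings of Siegel--Jacobi forms of bounded relative index are not finitely generated}, Duke Math. J. 173 (2024).

\bibitem{bp} P. Brosnan and G. Pearlstein, \emph{Jumps in the Archimedean height}, Duke Math. J. 168 (2019); arXiv:1701.05527.

\bibitem{cks} E. Cattani, A. Kaplan, and W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986).

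\bibitem{demailly} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem{gz} Z. Gao and S.-W. Zhang, \emph{Heights and periods of algebraic cycles in families}, arXiv:2407.01304.

\bibitem{ggr} M. Green, P. Griffiths, and C. Robles, \emph{Period maps at infinity}, arXiv:2509.08508.

\bibitem{griffiths} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970).

\bibitem{ega} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique, II}, Publ. Math. IH\'ES 8 (1961).

\bibitem{hain1} R. Hain, \emph{Biextensions and heights associated to curves of odd genus}, Duke Math. J. 61 (1990).

\bibitem{hain2} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in Handbook of Moduli, Vol. I, International Press, 2013.

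\bibitem{hp} T. Hayama and G. Pearlstein, \emph{Asymptotics of degenerations of mixed Hodge structures}, Adv. Math. 273 (2015).

\bibitem{kashiwara} M. Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. Res. Inst. Math. Sci. 22 (1986).

\bibitem{ls} K. Liu and Y. Shen, \emph{Projective completions of period maps by nilpotent orbits}, arXiv:2612.20476.

\bibitem{pp} G. Pearlstein and C. Peters, \emph{Differential geometry of the mixed Hodge metric}, Comm. Anal. Geom. 27 (2019).

\bibitem{schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{sommese} A. J. Sommese, \emph{On the rationality of the period mapping}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 5 (1978).

\end{thebibliography}
\end{document}
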